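# Third-order QCD corrections to photon–W fusion in Higgs-strahlung at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate QCD corrections to the photon-induced cross section of $pp\to WH+X$, which current predictions contain only at lowest order in $\alpha_s$. To all orders, this cross section is the sum of a Drell–Yan term, a gauge-invariant photon–$W$ fusion term, and their interference. The fusion term dominates. We express it exactly through the charged-current structure functions, with elementary kernels that keep the full $W$ and Higgs mass dependence. This determines it through N³LO for total, fiducial and differential cross sections. The other two terms are given in closed form at lowest order, where they are suppressed by $M_W^2/M_{WH}^2$. For the third Mellin moment of the $W^+H-W^-H$ difference, the fusion term exceeds its conventional lowest-order value by roughly 25–35% for $M_{WH}$ between 300 GeV and 1 TeV.

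## I. Introduction

The coupling of the Higgs boson to the $W$ boson is tested at the LHC in the Higgs-strahlung process

$$pp\to W^\pm H+X\to H\,l\nu_l+X .\tag{1}$$

Its electroweak (EW) correction contains a contribution $\sigma_\gamma$ in which one proton supplies a photon. This contribution is about 5% of the total rate, well above the scale uncertainty of the best QCD predictions.

Reference [1] computed the inclusive Drell–Yan-like cross section at N³LO in QCD, and Ref. [2] recently extended this to distributions. References [3–5] obtained the NLO EW corrections, and Ref. [4] traced the size of $\sigma_\gamma$ to $t$-channel $W$ exchange. Obul et al. [6] evaluated $\sigma_\gamma$ at 13 TeV with five photon parton distribution functions (PDFs) and the scale $\mu=M_{WH}$. By reweighting, they reduced its photon-PDF uncertainty from as much as 90% to below 10%. The LUXqed method [7] fixes the photon PDF at the percent level. Reference [8] found that the photon-induced share reaches 60% at $M_{WH}=2$ TeV. The present status is summarized in Ref. [9].

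The photon PDF is therefore no longer the main limitation. The hard process $\gamma q\to WHq'$ is still used at tree level, as in the early photoproduction study [10]. NLO QCD corrections exist for the crossed process $pp\to WH\gamma$ [11], but we know of none for $\sigma_\gamma$.

In this paper we raise the dominant part of $\sigma_\gamma$ by three orders in $\alpha_s$. We use two existing ideas. One is the partial fractioning of $W$ propagators due to Berends and Kleiss [12]. The other is the structure-function method for vector-boson fusion [13, 14], applied to photon-initiated processes in Ref. [15]. That method does not apply directly here, because the $t$-channel diagrams are not gauge invariant without photon absorption by the quarks. The new results are the all-order decomposition that removes this obstacle, its kernels, and the resulting QCD corrections.

Section II derives the decomposition and then treats total, fiducial and differential cross sections. Section III gives our conclusions and states what remains uncalculated.

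## II. Results

### A. Feynman Diagrams

We treat $W^+H$ production; $W^-H$ follows by charge conjugation. We work at lowest order in the EW couplings and at any order in $\alpha_s$, within collinear factorization. Quarks are massless, and only the first two generations couple to the $W$. Diagrams with a top Yukawa coupling form a separate gauge-invariant set and are omitted. Then

$$\sigma_\gamma=2\int_0^1dx_\gamma\,f_\gamma(x_\gamma)\,\sigma^{\gamma p}(S=x_\gamma S_{pp}),\tag{2}$$

where $\sigma^{\gamma p}$ is the mass-factorized cross section for

$$\gamma(k,\varepsilon)+p(p)\to W^+(p_W,\eta)+H(p_H)+X .$$

We write $m=M_W$ and

$$P=p_W+p_H,\quad q=P-k,\quad M^2=P^2,\quad Q^2=-q^2,\quad \kappa=k\cdot P=\tfrac12(M^2+Q^2).$$

Every diagram has three EW vertices: a charged-current vertex, the $HWW$ vertex and the photon vertex. The photon is absorbed (a) by a quark, (b) by the $W$ before it emits the Higgs boson, or (c) by the $W$ afterwards.

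All QCD effects therefore reside in two matrix elements. The first is $J^\mu=\langle X|\bar d\gamma^\mu(1-\gamma_5)u|p\rangle$, with CKM sums understood. The second, $eT^\mu$, is the first-order change of $J^\mu$ in the field $A^\mu=\varepsilon^\mu e^{-ik\cdot x}$. The current is gauge covariant and is conserved with $\nabla_\mu=\partial_\mu+ieA_\mu$. To all orders in $\alpha_s$ this gives

$$q\cdot J=0,\qquad P\cdot T=\varepsilon\cdot J,\qquad T^\mu\big|_{\varepsilon\to k}=J^\mu .\tag{3}$$

We use the nonlinear Feynman gauge [16], which has no photon–$W$–Goldstone vertex. Goldstone bosons do not couple to massless quarks either, so they drop out. The $W$ propagates with the operator

$$(\nabla^2+m^2+gmH)\,g^{\mu\nu}+2ieF^{\mu\nu}.$$

Define

$$f^{\mu\nu}=k^\mu\varepsilon^\nu-\varepsilon^\mu k^\nu,\qquad \Gamma^\mu(\ell)=(\ell\cdot\varepsilon)J^\mu+f^{\mu\nu}J_\nu .$$

Up to a phase, the amplitude is $\mathcal N\,\eta^*_\mu V^\mu$, where $\mathcal N^2=e^2g^4m^2/8=16\pi\alpha G_F^2m^6$. Classes (a), (b) and (c) give, in this order,

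$$V^\mu=\frac{T^\mu}{M^2-m^2}-\frac{2\Gamma^\mu(P)}{(M^2-m^2)(m^2+Q^2)}+\frac{\Gamma^\mu(p_W)}{(k\cdot p_W)(m^2+Q^2)} .\tag{4}$$

In the second term we insert the identity

$$\frac{2}{(M^2-m^2)(m^2+Q^2)}=\frac1\kappa\left[\frac1{M^2-m^2}+\frac1{m^2+Q^2}\right].$$

The result is

$$V^\mu=\frac{D^\mu}{M^2-m^2}+B^\mu,\qquad D^\mu=T^\mu-\frac{\Gamma^\mu(P)}{\kappa},\tag{5}$$

$$B^\mu=\frac1{m^2+Q^2}\left[\frac{\Gamma^\mu(p_W)}{k\cdot p_W}-\frac{\Gamma^\mu(P)}{k\cdot P}\right].\tag{6}$$

This decomposition has three properties.

1. Under $\varepsilon\to k$ we have $\Gamma^\mu(\ell)\to(k\cdot\ell)J^\mu$. By Eq. (3), $D$ and $B$ are then separately gauge invariant.
2. Since $P\cdot\Gamma(P)=\kappa\,\varepsilon\cdot J$, we have $P\cdot D=0$. Moreover, $2\kappa=M^2+Q^2$ is the propagator denominator of a $W$ of mass $M$. Hence $D$ is exactly the amplitude for producing an on-shell $W$ of mass $M$ in $\gamma p$ scattering.
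3. $B$ depends on the hadronic state only through $J^\mu$.

Squaring Eq. (5) gives the fusion, interference and Drell–Yan terms,

$$\sigma_\gamma=\sigma_F+\sigma_I+\sigma_D .\tag{7}$$

Each term is finite after mass factorization. The counterterms for the splitting of the photon into partons multiply cross sections of pure Drell–Yan form. By property 2 they are exactly the ones needed for $\sigma_D$. The term $\sigma_F$ will be an integral of deep-inelastic structure functions with a kernel regular at $Q^2=0$. Since the sum is finite, $\sigma_I$ is finite too.

For $ZH$ production with an on-shell $Z$, classes (b) and (c) are absent and only $\sigma_D$ remains.

### B. Input Parameters and Kinematics

We take $m=80.358$ GeV and $M_H=125$ GeV as in Ref. [6], with $\alpha_s(m)=0.120$ and $n_f=5$. All numbers we derive are evaluations of closed formulas. Define

$$r=\frac{m^2}{M^2},\quad t=\frac{Q^2}{M^2},\quad v=\frac1{1+t},\quad b=1+\frac{m^2-M_H^2}{M^2},\quad\beta=\sqrt{b^2-4r}.$$

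Amplitudes are evaluated in the $WH$ rest frame in units $M=1$. There $\kappa=1/(2v)$ and $\hat k\equiv k/\kappa=P+\hat z$, where $\hat z$ is the spatial unit vector along the photon. We choose $\varepsilon$ real and orthogonal to both $P$ and $\hat z$.

Under the average $\langle\cdots\rangle$ over the $W$ direction, $y=\hat k\cdot p_W$ is uniformly distributed between $(b-\beta)/2$ and $(b+\beta)/2$. The squared transverse momentum of the $W$ is $w=-r+by-y^2$. The averages we need are

$$\Lambda=\Big\langle\frac1y\Big\rangle=\frac1\beta\ln\frac{b+\beta}{b-\beta},\qquad\Big\langle\frac1{y^2}\Big\rangle=\frac1r,$$

$$A_0=\langle w\rangle=\frac{\beta^2}6,\qquad A_1=\Big\langle\frac wy\Big\rangle=\frac b2-r\Lambda,\qquad A_2=\Big\langle\frac w{y^2}\Big\rangle=b\Lambda-2,$$

$$A_3=\Big\langle\frac{w^2}{y^2}\Big\rangle=2bA_1-4A_0,\qquad A_4=\langle(1-y)^2\rangle=1-b+\frac{b^2-r}3 .\tag{8}$$

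The angular average and the sum over $W$ polarizations define the product

$$(U,V)=\big\langle-U^*\!\cdot V+(p_W\cdot U)^*(p_W\cdot V)/r\big\rangle .\tag{9}$$

On constant spatial vectors it is $N$ times the Euclidean product, with $N=1+A_0/(2r)$.

### C. Total Cross Sections

#### 1. The fusion term

Put $R=(r+t)B$. In our frame,

$$R^\mu=\frac{(p_W\cdot\varepsilon)J^\mu+(1-y)f^{\mu\nu}J_\nu}{\kappa y}.$$

Because $q\cdot J=0$, the current is a combination of two transverse unit vectors $j$ and of $e_L=(q+t\hat k)/\sqrt t$. Write $c=\boldsymbol\varepsilon\cdot\mathbf j$, $\pi_\varepsilon=\mathbf p_W\cdot\boldsymbol\varepsilon$ and $\pi_j=\mathbf p_W\cdot\mathbf j$. Substituting $J=j$ and $J=e_L$ gives

$$R_T=-\frac{2v\pi_\varepsilon\,j+c(1-y)\hat k}{y},\qquad p_W\cdot R_T=\frac{2v\pi_\varepsilon\pi_j}{y}-c(1-y),$$

$$\sqrt t\,R_L=-\frac{2v\pi_\varepsilon\sqrt t\,e_L+(1-y)\varepsilon}{y},\qquad\sqrt t\,p_W\cdot R_L=\frac{\pi_\varepsilon\,[1-bv-2(1-v)y]}{y}.\tag{10}$$

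The squares are $-R_T^2=4v^2\pi_\varepsilon^2/y^2$ and $-tR_L^2=[(1-y)^2-4v^2t\,\pi_\varepsilon^2]/y^2$. Averaging over $\varepsilon$ and $j$ replaces

$$\pi_\varepsilon^2\to w/2,\qquad c^2\to1/2,\qquad\pi_\varepsilon^2\pi_j^2\to w^2/4,\qquad c\,\pi_\varepsilon\pi_j\to w/4 .$$

The averaged kernels $K_{T,L}=t\,(R_{T,L},R_{T,L})$ are therefore

$$K_T=t\left[2v^2A_2+\frac{v^2A_3-v(A_1-A_0)+A_4/2}{r}\right],\tag{11}$$

$$K_L=\frac1r-2\Lambda+1-2v(1-v)A_2+\frac{(1-bv)^2A_2-4(1-v)(1-bv)A_1+4(1-v)^2A_0}{2r}.\tag{12}$$

Off-diagonal terms vanish by rotation and reflection symmetry about $\hat z$.

The sum over $X$ produces the charged-current tensor

$$W^{\mu\nu}=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(p-q-p_X)\,J^{\mu*}J^\nu=F_1\Big(\frac{q^\mu q^\nu}{q^2}-g^{\mu\nu}\Big)+F_2\,\frac{\hat p^\mu\hat p^\nu}{-p\cdot q}+(F_3\text{ term}).$$

Here $\hat p=p-q\,(p\cdot q)/q^2$, $x=Q^2/(-2p\cdot q)$ and $F_L=F_2-2xF_1$. At lowest order $F_2=2x(u+\bar d+c+\bar s)$. The $F_3$ term is antisymmetric and drops out.

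Let $\xi=(M^2+Q^2)/(xS)$ and $Y_+=1+(1-\xi)^2$. Neglecting the proton mass,

$$p_\perp^2=\frac{Q^2(1-\xi)}{x^2\xi^2},\qquad p\cdot e_L=\frac{Q(2-\xi)}{2x\xi}.$$

The transverse trace and the longitudinal component of $W^{\mu\nu}$ are then

$$W_\perp=\frac{Y_+F_2-\xi^2F_L}{x\xi^2},\qquad W_\parallel=\frac{2(1-\xi)F_2+\xi^2F_L/2}{x\xi^2}.$$

The cross section is

$$\sigma_F^{\gamma p}=\frac1{2S}\int\frac{d^4q}{(2\pi)^4}\,\frac\beta{8\pi}\,4\pi\mathcal N^2\,\frac{W_\perp K_T+W_\parallel K_L}{Q^2(m^2+Q^2)^2},\qquad d^4q=\frac{\pi Q^2}{2x^2S}\,dM^2dQ^2dx .$$

With $\sigma_0=\alpha G_F^2m^2r^2\beta/(8\pi^2)$, this becomes our main result:

$$\boxed{\;M^2\frac{d\sigma_F^{\gamma p}}{dM^2}=\sigma_0\int_0^\infty\!\frac{v^2\,dt}{(r+t)^2}\int_{\xi<1}\frac{dx}x\Big\{K_T\big[Y_+F_2-\xi^2F_L\big]+K_L\big[2(1-\xi)F_2+\tfrac12\xi^2F_L\big]\Big\}\;}\tag{13}$$

The structure functions are evaluated at $(x,Q^2)$, with $x\le1$.

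No expansion in $\alpha_s$ or in the masses was made. The photon is colorless, so there are none of the non-factorizable corrections found in vector-boson fusion. The massless charged-current coefficient functions for $F_2$, $F_L$ and $F_3$ are known through $\alpha_s^3$ [17, 18]. Equation (13) thus gives $\sigma_F$ at N³LO, including all gluon-initiated and singlet channels.

For $r\to0$ the integral is dominated by $t\sim r$, where $K_L\to1/r$. Then

$$M^2\frac{d\sigma_F^{\gamma p}}{dM^2}\to\frac{\alpha G_F^2m^2}{4\pi^2}\int_0^\infty\frac{m^2\,dQ^2}{(m^2+Q^2)^2}\int\frac{dx}x\Big[(1-\xi)F_2+\tfrac14\xi^2F_L\Big].\tag{14}$$

At lowest order this is the longitudinal flux of the effective-$W$ approximation [19] times the constant $\sqrt2\,\alpha G_F$. It shows that the quarks are probed at $Q\sim M_W$, however large $M_{WH}$ is.

#### 2. The interference and Drell–Yan terms

In the rest frame, $D$ is a spatial vector independent of the $W$ direction. It therefore interferes only with the projection of $B$ on constant spatial vectors, which is a single $J=1$ channel. By Eq. (10), the only projections that survive the azimuthal average are

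$$(\hat z,R_T)=-c\,G_T,\qquad(\varepsilon,\sqrt t\,R_L)=-G_L .$$

Using $p_W\cdot\hat z=y-b/2$ and $\langle(y-b/2)^2\rangle=A_0/2$, we find

$$G_T=\Lambda-N+\frac{vA_3}{4r},\qquad G_L=\Lambda-1+\frac{A_1-2A_0}{2r}-\frac{vA_3}{4r}.\tag{15}$$

At threshold only the S wave survives, so Bessel's inequalities $K_L\ge G_L^2/N$ and $K_T\ge tG_T^2/(2N)$ must become equalities. They do: at $\beta=0$ we have $N=1$, $G_T=G_L=M_H/m$ and $K_L=2K_T/t=M_H^2/m^2$.

The coefficient of $e_L$ in $J$ is $\sqrt t\,\hat k\cdot J$. To all orders, the interference in $(V,V)$ is thus

$$\frac{2}{(1-r)(r+t)}\,\mathrm{Re}\Big[G_L\,(\varepsilon\cdot D)^*(\hat k\cdot J)-G_T\,(\hat k\cdot D)^*(\varepsilon\cdot J)\Big].\tag{16}$$

We now evaluate it at lowest order. For the rest of this subsection $p$ and $p'$ denote the incoming and outgoing parton momenta. Their charges, in units of the $W$ charge, are $e_i$ and $e_f=e_i-1$. Put $s=2k\cdot p=1/z$ and $s'=2k\cdot p'=s(1-\xi)$, where $\xi=z/v$. With the factor $1-\gamma_5$ included in the spinor $u$, define

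$$X^\mu=\bar u'\gamma^\mu(2p\cdot\varepsilon+\not k\not\varepsilon)u,\qquad Y^\mu=\bar u'(2p'\cdot\varepsilon+\not k\not\varepsilon)\gamma^\mu u .$$

Then $T=e_iX/s-e_fY/s'$ and $X-Y=2\Gamma(P)$. This gives the familiar radiation-zero factorization [20],

$$D=Z\,C,\qquad C=\frac Xs-\frac Y{s'},\qquad Z=e_i-\frac1\xi .$$

In our gauge $p\cdot\varepsilon=p'\cdot\varepsilon$, so

$$\hat k\cdot C=-\frac{4(p\cdot\varepsilon)(k\cdot J)}{ss'},\qquad\varepsilon\cdot C=\frac{(s+s')\,k\cdot J-4\kappa(p\cdot\varepsilon)(\varepsilon\cdot J)}{ss'}.$$

The spin averages are

$$|k\cdot J|^2\to2ss',\qquad\mathrm{Re}\,(k\cdot J)^*(\varepsilon\cdot J)\to2(s+s')\,p\cdot\varepsilon,\qquad(p\cdot\varepsilon)^2\to\frac{t\,ss'}{8\kappa^2}.$$

The bracket in Eq. (16) therefore averages to $Z(s+s')(G_L+tG_T)/\kappa^2$. The partonic cross section is $M^2d\hat\sigma/dM^2=\tfrac12\sigma_0z^2\int dt\,\overline{(V,V)}$, which gives

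$$M^2\frac{d\hat\sigma_I}{dM^2}=-\frac{4\sigma_0}{1-r}\int_0^{1/z-1}dt\,\frac{v^3(1-e_i\xi)(2-\xi)}{r+t}\,(G_L+tG_T).\tag{17}$$

For the Drell–Yan term, the Compton square is

$$\overline{-C^*\!\cdot C}=\frac{4h(\xi)}{1-\xi},\qquad h(\xi)=Y_+-2z(\xi-z).$$

We write $Z^2=e_f^2+(1-\xi)\,[\,\xi^{-2}-(2e_f+1)\xi^{-1}]$. The $e_f^2$ part contains the collinear pole. After $\overline{\rm MS}$ subtraction it yields the standard quark–gluon Drell–Yan function [21]. The remainder is finite, and

$$M^2\frac{d\hat\sigma_D}{dM^2}=\frac{2\sigma_0zN}{(1-r)^2}\left\{e_f^2\Big[\big(z^2+(1-z)^2\big)\ln\frac{M^2(1-z)^2}{z\mu^2}+\frac12+3z-\frac72z^2\Big]+I_2-(2e_f+1)I_1\right\}.\tag{18}$$

Here $I_k=\int_z^1d\xi\,h/\xi^k$, that is,

$$I_1=-\tfrac32(1-z^2)-2(1+z^2)\ln z,\qquad I_2=(1-z)\Big[1+\frac{2(1+z^2)}z\Big]+2(1+z)\ln z .$$

Equations (13), (17) and (18) give the complete lowest-order cross section. By property 2, the next order of $\sigma_D$ is the photon-induced $O(\alpha\alpha_s)$ correction to on-shell $W$ production [22], with $M_W$ replaced by $M$.

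For $r\to0$ we have $N\simeq1/(12r)$, while $G_L$ and $-G_T$ both equal $(1-v)/(12r)+O(\ln r)$. Equations (17) and (18) are then of order $\sigma_0/r$, whereas the fusion term is of order $\sigma_0/r^2$.

#### 3. Mellin moments

To quantify these results without choosing PDFs, we take moments in $\tau=M^2/S_{pp}$ at fixed $M$:

$$\Sigma_n=\int_0^1d\tau\,\tau^{n-2}M^2\frac{d\sigma}{dM^2}.$$

Since $\tau=\xi vxx_\gamma$, Eqs. (2) and (13) factorize:

$$\Sigma_n^F=2\sigma_0f_\gamma(n)\int_0^\infty\frac{v^{n+1}dt}{(r+t)^2}\big[\Omega_2F_2(n,Q^2)+\Omega_LF_L(n,Q^2)\big],$$

$$\Omega_2=\frac{2(K_T+K_L)}{n(n-1)}+\frac{K_T}{n+1},\qquad\Omega_L=\frac{K_L-2K_T}{2(n+1)}.\tag{19}$$

The moments are $f_\gamma(n)=\int dx\,x^{n-1}f_\gamma$ and $F_i(n)=\int dx\,x^{n-2}F_i$.

Order by order in $\alpha_s$, we may write $F_i(n,Q^2)=(t/r)^{\mathcal D}F_i(n,m^2)$, where $\mathcal D$ is the logarithmic scale derivative. Each power of $\mathcal D$ costs a power of $\alpha_s$. Therefore

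$$\Sigma_n^F=2\sigma_0f_\gamma(n)\sum_{i=2,L}\mathcal W_i(\mathcal D)\,F_i(n,m^2),\qquad\mathcal W_i(\delta)=\int_0^\infty dt\,\Big(\frac tr\Big)^\delta\frac{v^{n+1}\Omega_i}{(r+t)^2}.\tag{20}$$

Since $t=1/v-1$, the $\Omega_i$ are Laurent polynomials in $v$. For integer $n\ge2$, the $\mathcal W_i$ are thus finite sums of the integrals

$$\mathcal J_{j,k}=\int_0^\infty dt\,(t/r)^\delta\,v^j(r+t)^{-k}.$$

These obey $(1-r)\mathcal J_{j,k}=\mathcal J_{j-1,k}-\mathcal J_{j,k-1}$, with starting values

$$\mathcal J_{0,2}=\frac{\pi\delta}{r\sin\pi\delta},\qquad\mathcal J_{1,1}=\frac{\pi(r^{-\delta}-1)}{(1-r)\sin\pi\delta},\qquad\mathcal J_{j,0}=\frac{\Gamma(1+\delta)\Gamma(j-1-\delta)}{r^\delta\,\Gamma(j)}\quad(j\ge2).\tag{21}$$

The integration is therefore elementary at every order, with exact mass dependence.

Table I compares the three terms at lowest order. The fusion term dominates except near threshold, where the rate is suppressed by the factor $\beta$.

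**Table I.** Ratios of the lowest-order partonic moments $\int dz\,z\,M^2d\hat\sigma/dM^2$ (that is, $n=3$) at $\mu=M$. Incoming $u,\bar u$ have $e_i=2/3$, and incoming $d,\bar d$ have $e_i=1/3$.

| $M$ [GeV] | threshold | 300 | 500 | 1000 |
|---|---|---|---|---|
| fusion / $(2\sigma_0/3r^2)$ | 0.213 | 0.431 | 0.673 | 0.871 |
| interference / fusion, $e_i=2/3$ | −43% | −8.9% | −1.6% | −0.18% |
| interference / fusion, $e_i=1/3$ | −58% | −12% | −2.1% | −0.24% |
| Drell–Yan / fusion, $e_i=2/3$ | 2.7% | 0.40% | 0.07% | 0.01% |
| Drell–Yan / fusion, $e_i=1/3$ | −4.6% | −0.67% | −0.11% | −0.02% |

#### 4. QCD corrections through N³LO

The difference of the $W^+H$ and $W^-H$ cross sections involves a single non-singlet density,

$$q^-=(u-\bar u)-(d-\bar d)+(c-\bar c)-(s-\bar s).$$

Its structure functions are $F_i(n,Q^2)=2q^-(n,Q^2)\,C_i(a)$ with $a=\alpha_s(Q)/4\pi$, and $dq^-/d\ln Q^2=-\gamma\,q^-$. For $n=3$ and $n_f=5$, the three-loop moments of Ref. [23] are

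$$\gamma=5.5556\,a+45.267\,a^2+218.49\,a^3,$$
$$C_2=1+3.2222\,a+16.702\,a^2-179.64\,a^3,$$
$$C_L=1.3333\,a+32.774\,a^2+843.84\,a^3 .$$

Acting on $C_i$, the derivative is $\mathcal D=-\gamma-(\beta_0a^2+\beta_1a^3+\dots)\partial_a$, with $\beta_0=23/3$ and $\beta_1=116/3$. We expand

$$\frac{\mathcal W_2(\delta)}{\mathcal W_2(0)}=1+\sum_{k\ge1}\phi_k\delta^k,\qquad\frac{\mathcal W_L(\delta)}{\mathcal W_2(0)}=\sum_{k\ge0}\omega_k\delta^k .$$

Let $K$ be the ratio of Eq. (20) to its lowest-order value with the quark density at $\mu=m$. Both the quark and the photon PDFs cancel in this ratio. With $a=\alpha_s(m)/4\pi$,

$$\begin{aligned}K=1&+a\,(3.222+1.333\,\omega_0-5.556\,\phi_1)\\&+a^2(16.70+32.77\,\omega_0-17.63\,\omega_1-87.87\,\phi_1+73.46\,\phi_2)\\&+a^3(-179.6+843.8\,\omega_0-796.5\,\omega_1+368.3\,\omega_2-837.8\,\phi_1+2301.9\,\phi_2-1534.4\,\phi_3).\end{aligned}\tag{22}$$

The conventional calculation instead takes the quark density at $\mu=M$. Relative to that choice there is a further factor $E=q^-(3,m^2)/q^-(3,M^2)$, which we evaluate with two-loop evolution.

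**Table II.** QCD corrections to the fusion term for the $n=3$ moment of $W^+H-W^-H$.

| $M$ [GeV] | 300 | 500 | 1000 | $\infty$ |
|---|---|---|---|---|
| $\phi_1$ | −0.720 | −0.446 | −0.209 | 0 |
| $\phi_2$ | 1.345 | 1.295 | 1.380 | $\pi^2/6$ |
| $\phi_3$ | −1.228 | −0.913 | −0.586 | 0 |
| $\omega_0$ | 0.346 | 0.363 | 0.371 | 3/8 |
| $\omega_1$ | −0.289 | −0.181 | −0.086 | 0 |
| $\omega_2$ | 0.481 | 0.469 | 0.507 | $\pi^2/16$ |
| $K$ at NLO | 1.073 | 1.059 | 1.047 | 1.036 |
| $K$ at NNLO | 1.091 | 1.074 | 1.060 | 1.049 |
| $K$ at N³LO | 1.096 | 1.079 | 1.064 | 1.053 |
| $E$ | 1.15 | 1.20 | 1.27 | – |

The series converges well, with a third-order term of about 0.5%. The product $KE$ rises from about 1.26 at 300 GeV to about 1.36 at 1 TeV. For this moment, the correction is several times the photon-PDF uncertainties left after reweighting in Ref. [6]. These numbers are not $K$-factors for the 13 TeV total rate, which samples smaller $x$ and includes singlet terms.

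### D. Fiducial Cross Section

We now include the decay $W^+\to l^+\nu_l$, with $p_W=p_l+p_\nu$ off shell. Let $L_\mu$ be the lepton current and $eL'_\mu$ its first-order change in the photon field.

Class (c) now contains two $W$ propagators after the Higgs vertex. With $\Delta_1=m^2-p_W^2$ and $\Delta_2=m^2-(p_W-k)^2$, they satisfy

$$\frac1{\Delta_1\Delta_2}=\frac1{2k\cdot p_W}\Big(\frac1{\Delta_1}-\frac1{\Delta_2}\Big).$$

Adding the diagram in which the lepton absorbs the photon, the amplitude is proportional to

$$\frac{L_\mu}{\Delta_1}\left[\frac{D^\mu}{M^2-m^2}+B^\mu\right]-\frac1{\Delta_2(m^2+Q^2)}\left[L'_\mu J^\mu+\frac{L_\mu\Gamma^\mu(p_W)}{k\cdot p_W}\right].\tag{23}$$

The last bracket is gauge invariant, because $L'\to-L$ under $\varepsilon\to k$. The partial fractions are identities in $m^2$, so Eq. (23) also holds with a complex $W$ mass.

Everything in Eq. (23) except the $D$ term has the form $\mathcal E_\mu J^\mu$, where $\mathcal E_\mu$ contains no QCD effects. We include the couplings in $\mathcal E_\mu$. For any cuts $\Theta$ on the Higgs and lepton momenta, the fiducial fusion term is

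$$\sigma_F^{\gamma p}[\Theta]=\frac{2\pi}{S}\int\frac{d^4q}{(2\pi)^4}\int d\Phi_3(k+q;p_H,p_l,p_\nu)\,\Theta\;W^{\mu\nu}\,\frac12\sum_{\rm pol}\mathcal E^*_\mu\mathcal E_\nu .\tag{24}$$

Here $F_3$ also contributes. Equation (24) is exact in $\alpha_s$ and needs no infrared subtraction. It applies to the cuts $p_{T,l}>15$ GeV and $|y_l|<2.5$ of Ref. [6], which also remove the region where the lepton is collinear with the photon. It does not apply to jet vetoes.

The photon-induced entry of that calculation is improved, without double counting, by the replacement

$$\sigma_\gamma\to\sigma_\gamma^{\rm LO}+\sigma_F^{\rm N^3LO}-\sigma_F^{\rm LO}.\tag{25}$$

### E. Fiducial Differential Cross Section

Taking $\Theta$ to be a histogram bin in Eq. (24) gives any distribution of the Higgs boson and the leptons, including $p_T(H)$.

For an on-shell $W$ the tensor is compact. Define

$$d^\alpha=\frac{p_W^\alpha}{k\cdot p_W}-\frac{P^\alpha}{\kappa},\qquad\rho=\frac1{k\cdot p_W}-\frac1\kappa .$$

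Equation (6) then reads

$$(m^2+Q^2)B^\mu=\varepsilon_\alpha\big[d^\alpha J^\mu+\rho\,(k^\mu J^\alpha-g^{\mu\alpha}\,k\cdot J)\big].$$

We sum over photon polarizations with $-g^{\alpha\beta}$ and over $W$ polarizations with $-g^{\mu\nu}+p_W^\mu p_W^\nu/m^2$. Using $k^2=k\cdot d=0$, we obtain

$$\frac12\sum_{\rm pol}\mathcal E^{\mu*}\mathcal E^\nu=\frac{\mathcal N^2}{2(m^2+Q^2)^2}\left[d^2g^{\mu\nu}+2\rho^2k^\mu k^\nu-\frac{U^{\alpha\mu}U_\alpha{}^\nu}{m^2}\right],\tag{26}$$

$$U^{\alpha\mu}=d^\alpha p_W^\mu+\rho\,\big(k\cdot p_W\,g^{\alpha\mu}-p_W^\alpha k^\mu\big).$$

This is used in Eq. (24) with the two-body phase space. The tensor is symmetric, so $F_3$ drops out point by point. Its angular average reproduces Eqs. (11) and (12).

The suppression in Table I refers to the rate integrated over angles. A hard cut on $p_T(H)$ removes the $t$-channel peak, so $\sigma_I$ and $\sigma_D$ must then be kept, as they are in Eq. (25).

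## III. Conclusions

We have split the photon-induced $WH$ cross section into three gauge-invariant terms, to all orders in QCD. The dominant fusion term is given exactly by Eqs. (13), (24) and (26), which advances it from lowest order to N³LO. Its integer Mellin moments follow in closed form from Eqs. (20) and (21). The quarks are probed at the scale $M_W$ rather than $M_{WH}$, and this produces most of the 25–35% correction found for the moment in Table II.

The result is not a complete N³LO calculation of $\sigma_\gamma$, and three limitations remain.

- At $O(\alpha\alpha_s)$, the one missing piece of the inclusive $\sigma_\gamma$ is the QCD correction to the interference, Eq. (16). At lowest order, for $n=3$, that term is about −10% of the fusion term at 300 GeV and −0.2% at 1 TeV. Beyond $O(\alpha\alpha_s)$, corrections to $\sigma_D$ are missing as well.
- The scale dependence of the photon PDF is compensated only at $O(\alpha^2)$ and is not reduced here.
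- We have not integrated the formulas with fitted PDFs, so we quote no new 13 TeV cross section.

## References

[1] J. Baglio, C. Duhr, B. Mistlberger and R. Szafron, arXiv:2209.06138.

[2] A. Gehrmann-De Ridder et al., arXiv:2606.31286.

[3] M. L. Ciccolini, S. Dittmaier and M. Krämer, hep-ph/0306234.

[4] A. Denner, S. Dittmaier, S. Kallweit and A. Mück, arXiv:1112.5142.

[5] F. Granata, J. M. Lindert, C. Oleari and S. Pozzorini, arXiv:1706.03522.

[6] P. Obul, S. Dulat, T.-J. Hou, A. Tursun and N. Yalkun, arXiv:1801.06851.

[7] A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, arXiv:1607.04266.

[8] K. Xie et al., arXiv:2106.10299.

[9] R. Hayes et al., arXiv:2611.26281.

[10] K. Cheung, hep-ph/9401316.

[11] *Next-to-leading order QCD corrections to $HW^\pm\gamma$ production at the LHC*, arXiv:1310.0946.

[12] F. A. Berends and R. Kleiss, Z. Phys. C 27, 365 (1985).

[13] T. Han, G. Valencia and S. Willenbrock, Phys. Rev. Lett. 69, 3274 (1992).

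[14] F. A. Dreyer and A. Karlberg, arXiv:1606.00840.

[15] L. A. Harland-Lang, arXiv:1910.10178; S. Bailey and L. A. Harland-Lang, arXiv:2201.08403.

[16] K. Fujikawa, Phys. Rev. D 7, 393 (1973).

[17] J. A. M. Vermaseren, A. Vogt and S. Moch, hep-ph/0504242; S. Moch, J. A. M. Vermaseren and A. Vogt, arXiv:0812.4168.

[18] J. Davies, A. Vogt, S. Moch and J. A. M. Vermaseren, arXiv:1606.08907.

[19] S. Dawson, Nucl. Phys. B 249, 42 (1985).

[20] C. J. Goebel, F. Halzen and J. P. Leveille, Phys. Rev. D 23, 2682 (1981).

[21] R. Hamberg, W. L. van Neerven and T. Matsuura, Nucl. Phys. B 359, 343 (1991).

[22] A. Behring et al., arXiv:2009.10386.

[23] S. Moch and M. Rogal, arXiv:0704.1740.
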